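\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\caN}{\mathcal N}
\newcommand{\caV}{\mathcal V}
\newcommand{\caM}{\mathcal M}
\newcommand{\caC}{\mathcal C}
\newcommand{\Hp}{H_{\rm p}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Anharmonic oscillator in a photon field]{Effective measure of states and line shapes for an anharmonic oscillator coupled to a photon field}
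\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
We study a charge in an arbitrary confining polynomial potential, coupled linearly to the photon field in the dipole approximation. We prove that its effective partition function has an ultraviolet limit. For every value of the charge, this limit is the Laplace transform of a positive measure on a half line. As the charge tends to zero, the measure converges near each unperturbed level, on the scale of the line width, to a sum of Lorentz profiles. Their total mass is the multiplicity of the level, their centres are Bethe's level shifts, and their widths obey the golden rule. Betz and Castrigiano obtained such a description for the harmonic potential from an explicit formula, and conjectured that it extends to other confined systems. Absolute continuity and analytic continuation at fixed charge, which also belong to their conjecture, are not proved here.}

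\vspace{1mm}\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 81V10, 82B10, 47A56}
\end{quote}

\section{Introduction}

In the dipole approximation, and without the $A^2$ term, a bound charge and the radiation field are described by
\be\label{PF}
H=\tfrac12p^2+V(x)+e\,p\cdot A(0)+H_{\rm f}.
\ee
If the field is regarded as an environment, the partition function attributed to the particle is a suitably renormalized ratio $Z(\beta)=\Tr\e{-\beta H}/\Tr\e{-\beta H_{\rm f}}$. Its inverse Laplace transform describes energy measurements only if it is positive, and for a ratio this is not automatic.

For $V=\frac12\eta^2x^2$, Betz and Castrigiano \cite{BC}, building on \cite{CK}, expressed $Z$ through the Gamma function. From that formula they deduced that the inverse Laplace transform is positive, and that its density has complex singularities which produce Lorentz profiles on the real axis. They conjectured that this picture persists for other confined charges.

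We treat \textbf{all confining polynomial potentials}, with no assumption of convexity, symmetry or small anharmonicity. Our main result, Theorem \ref{positivity}, says that $Z$ is the Laplace transform of a positive measure \textbf{at every coupling strength}. Theorem \ref{lines} says that at weak coupling each line of this measure is a sum of \textbf{Lorentz profiles}, and identifies their masses, centres and widths. We also confirm a suspicion stated in \cite{BC}: for the harmonic potential, positivity fails at every finite ultraviolet cutoff. What remains open of the conjecture is described at the end of Section \ref{results}.

The earlier results on positivity that we know of concern quadratic Hamiltonians. Besides \cite{CK,BC} there is the computation for the damped oscillator in \cite{HZ}. Examples with a negative density of states appear in \cite{HIT}, and \cite{IHT} leaves open whether the notion is more than formal. For non-quadratic systems the closest result is the $g$-theorem of Friedan and Konechny \cite{FK}. It shows, at the physical level of rigour, that $\ln Z$ is convex for a boundary coupled to a critical one-dimensional bulk. This is the positivity of the matrices $(Z(\beta_i+\beta_j))$ of size two, and for our models we prove it for all sizes. Resonances of the full Hamiltonian, with a cutoff, are studied in \cite{BFS}.

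The proof of positivity is related to Stahl's theorem \cite{St}, formerly the BMV conjecture, that $\Tr\e{-A-\beta B}$ is completely monotone for Hermitian matrices $A$ and $B\geq0$; see \cite{PS,PRT} for infinite-dimensional versions. That theorem does not apply here, because after rescaling the field and removing the cutoff the exponent is no longer linear in $\beta$. We prove a nonlinear version, which asks only that the \emph{eigenvalues} lie in the upper half plane when $\beta$ does. Its proof was suggested by Hein\"avaara's formula \cite{He} for the measure in Stahl's theorem. To verify the hypothesis we put the field on a circle and continue the evolution over one period, a monodromy matrix as in \cite{BLZ}, to negative $\beta$. There the order of the field operators is reversed, and the monodromy is bounded again. This step is modelled on Florig's proof \cite{Fl} of Borchers' theorem and on the inner functions of Longo and Witten \cite{LW}.

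Section \ref{concepts} fixes the concepts, and Section \ref{results} contains the model and the results. The partition function is constructed in Sections \ref{discr} and \ref{partition}. Positivity and the line shapes are proved in Section \ref{ems}, and the Appendix deals with a finite cutoff.

\section{Partition function of the embedded system}\label{concepts}

\subsection{Energy distribution in thermal equilibrium}
For the isolated particle, with Hamiltonian $\Hp$, the function $\Tr\e{-\beta\Hp}$ is the Laplace transform of $\mu_0=\sum_EN_E\delta_E$. Here $E$ runs over the eigenvalues and $N_E$ is the multiplicity. The following notion from \cite{BC} replaces $\mu_0$ when the particle is coupled to the field with strength $\kappa$.

\begin{definition}
A positive Borel measure $\mu_\kappa$, with support bounded below, is the \textbf{effective measure of states} if $Z(\beta)=\int\e{-\beta\omega}\mu_\kappa(\dd\omega)$ for all $\beta>0$.
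\end{definition}

The probability measure $Z(\beta)^{-1}\e{-\beta\omega}\mu_\kappa(\dd\omega)$ is then interpreted as the distribution of the energy of the embedded particle.

\subsection{Line profiles}
For $\zeta=\hat\omega-\ii\gamma/2$ with $\gamma>0$, the Lorentz profile is
\[
\ell_\zeta(\dd w)=\frac1\pi\,\frac{\gamma/2}{(w-\hat\omega)^2+\gamma^2/4}\,\dd w .
\]
For $\gamma=0$ we put $\ell_\zeta=\delta_{\hat\omega}$. In both cases $\int\e{-\ii\tau w}\ell_\zeta(\dd w)=\e{-\ii\tau\zeta}$ for $\tau\geq0$.

\begin{definition}
The \textbf{profile} of the line $E$ is the vague limit, as $\kappa\to0$, of the image of $\mu_\kappa$ under $\omega\mapsto(\omega-E)/\kappa$, if this limit exists.
\end{definition}

\section{Model and main results}\label{results}

\subsection{Particle coupled to a photon field}
We set Planck's constant, the mass and the speed of light equal to one, and write
\[
\kappa=\frac{2e^2}{3\pi},\qquad\jb x=(1+|x|^2)^{1/2},\qquad V^{[z]}=\e{z\Delta/2}V\quad(z\in\C).
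\]
The letters $c,C$ denote positive constants that may change from line to line. Throughout, $V$ is a \textbf{confining polynomial}: a real polynomial on $\R^3$ of degree $2r\geq2$ with $V(x)\geq c|x|^{2r}-C$. Let $\Hp=\frac12p^2+V$.

The field is discretized as in \cite{BC}. Take the cubes of side $1/N$ in momentum space that meet the ball of radius $N$. Let $j$ label a cube together with a transverse polarization $u_\sigma$. Let $\omega_j$ be the average of $|k|$ over the cube, and $g_j\in\R^3$ the average of $\frac e{2\pi}N^{-3/2}1_{\{|k|<\Lambda\}}|k|^{-1/2}u_\sigma(k)$. Here $\Lambda$ is the ultraviolet cutoff. Put $H_{{\rm f},N}=\sum_j\omega_ja_j^*a_j$ and
\be\label{HN}
H_N=\tfrac12p^2+V_\Lambda(x)+\sum_j\omega_j\Big(a_j+\frac{g_j\cdot p}{\omega_j}\Big)^*\Big(a_j+\frac{g_j\cdot p}{\omega_j}\Big),
\qquad V_\Lambda=V^{[-\kappa\ln(1+\Lambda/\eta)]},
\ee
where $\eta>0$ is a fixed reference frequency.

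This is \eqref{PF} with two counterterms. The term that completes the squares is the mass renormalization. The polynomial $V_\Lambda-V$ has degree at most $2r-2$, and compensates the smearing of the potential by the fluctuations of the field. For $V=\frac12\eta^2x^2$ it is the constant energy renormalization of \cite{BC}. In that case \eqref{HN} gives the partition function of \cite[Theorem 3.2]{BC}, whose coupling parameter is $\sin\varphi=\pi\kappa\eta/2$.

\subsection{Main results}

\begin{theorem}\label{limits}
For all $\kappa\geq0$ and $\beta>0$ the limits
\[
Z(\beta;\Lambda)=\lim_{N\to\infty}\frac{\Tr\e{-\beta H_N}}{\Tr\e{-\beta H_{{\rm f},N}}},\qquad Z(\beta)=\lim_{\Lambda\to\infty}Z(\beta;\Lambda)
\]
exist. The number $Z(\beta)$ depends continuously on $\kappa\geq0$, and $Z$ extends holomorphically to $\Re\beta>0$.
\end{theorem}

\begin{theorem}\label{positivity}
For every confining polynomial $V$ and every $\kappa\geq0$, the function $Z$ is the Laplace transform of a positive Borel measure $\mu_\kappa$ whose support is bounded below.
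\end{theorem}

Theorem \ref{limits} is proved in Sections \ref{discr} and \ref{sec uv}, and Theorem \ref{positivity} in Section \ref{sec osc}. The ultraviolet limit cannot be omitted.

\begin{proposition}\label{negative}
Let $V=\frac12\eta^2x^2$, $\kappa>0$ and $0<\Lambda<\infty$. Then $Z(\,\cdot\,;\Lambda)$ is not the Laplace transform of a positive measure.
\end{proposition}

We deduce Theorem \ref{positivity} from the corresponding statement for a system with finitely many levels.

\begin{theorem}\label{finite}
Let $Q\subset\R^3$ be finite, and let $(h_{qq'})_{q,q'\in Q}$ be a Hermitian matrix with $h_{qq'}=0$ for $|q-q'|\geq1$. Writing $k_i=q_{i-1}-q_i$, put
\be\label{z}
z(\beta)=\sum_{m\geq0}(-\beta)^m\!\!\sum_{\substack{q_0,\dots,q_m\in Q\\ q_m=q_0}}\,\prod_{i=1}^mh_{q_{i-1}q_i}\!\!\int\limits_{0<u_1<\dots<u_m<1}\prod_{i<j}\Big(\frac\beta\pi\sin\pi(u_j-u_i)\Big)^{k_i\cdot k_j}\dd u .
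\ee
The series converges absolutely for $\beta>0$, and $z$ is the Laplace transform of a positive measure on a half line.
\end{theorem}

For $|Q|=2$, \eqref{z} is the Coulomb gas series of the Ohmic spin-boson model with arbitrary bias and dissipation strength $\alpha=\frac12|q-q'|^2<\frac12$; cf.\ \cite{Le}.

We turn to the shape of the lines. Let $P_E$ be the eigenprojection of $\Hp$ for the eigenvalue $E$. On its range define
\be\label{Sigma}
\Sigma_E=\sum_{E'\neq E}(E'-E)\Big(\ln\frac\eta{|E'-E|}+\ii\pi1_{\{E'<E\}}\Big)\sum_{i=1}^3P_E\,p_i\,P_{E'}\,p_i\,P_E .
\ee
The sum converges because the eigenfunctions are Schwartz functions. The real part of $\Sigma_E$ is Bethe's level shift \cite{Be}. Its imaginary part is nonpositive, and is given by the golden rule for spontaneous emission.

\begin{theorem}\label{lines}
Let $V$ be a confining polynomial. As $\kappa\to0$, $\mu_\kappa\to\mu_0$ vaguely. Moreover, let $E$ be any eigenvalue of $\Hp$, and let $\zeta_1,\dots,\zeta_{N_E}$ be the eigenvalues of $\Sigma_E$, with algebraic multiplicity. Then for all $f\in C_c(\R)$,
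\[
\lim_{\kappa\to0}\int f\Big(\frac{\omega-E}\kappa\Big)\mu_\kappa(\dd\omega)=\sum_{j=1}^{N_E}\int f\,\dd\ell_{\zeta_j}.
\]
\end{theorem}

The proof is in Section \ref{sec lines}. The profile has mass $N_E$, so it accounts for all the mass of $\mu_\kappa$ near $E$. Degenerate levels and vanishing widths are allowed. For the $j$-th level of the harmonic oscillator one finds $\kappa\Sigma_E=-\ii j\eta\sin\varphi$. This agrees to first order with the singularities located in \cite[Theorem 3.5]{BC}.

\medskip\noindent\textbf{Remark.}
For the harmonic potential, \cite{BC} also shows at fixed $\kappa$ that $\mu_\kappa$ is absolutely continuous above its ground state, and continues the density analytically. We do not prove these two statements for general $V$. Our description of the lines is asymptotic in $\kappa$, whereas Theorem \ref{positivity} holds for all $\kappa$.

\section{Discretisation of the photon field}\label{discr}

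We represent the field by a Gaussian process. Fix a large constant $K$. A sequence $a:\mathbb N\to[0,1]$ is a \emph{cutoff of order} $s\geq1$ if
\[
1-a(l)\leq Kl/s\qquad\text{and}\qquad a(l)\leq Ks/l .
\]
With independent standard Gaussian vectors $\xi_l,\xi_l'\in\R^3$, let
\[
\phi_a(u)=\sum_{l\geq1}\sqrt{\frac{a(l)}l}\,(\xi_l\cos2\pi lu+\xi_l'\sin2\pi lu),\qquad c_a(u)=\sum_{l\geq1}\frac{a(l)}l\cos2\pi lu .
\]
Each component of $\phi_a$ has covariance $c_a$ and variance $\sigma_a=c_a(0)\leq C\ln2s$. For the sharp cutoff $a=1_{\{l\leq s\}}$ we use the subscript $s$ in place of $a$. Since $c_a(0)-c_a(u)\leq Cs|u|$, the process $\phi_a$ is continuous. The standard Gaussian maximal inequality, applied on intervals of length $1/s$, gives
\be\label{sup}
\mathbb P(\sup|\phi_a|>\lambda)\leq Cs\exp(-c\lambda^2/\ln2s).
\ee

For $b\in\C$ define, with multi-indices $\gamma$ and Wick powers of $\phi_a$,
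\be\label{W}
W_a(u,x)=V^{[\kappa(b-\sigma_a)]}\big(x+\sqrt\kappa\,\phi_a(u)\big)=\sum_\gamma\frac{\kappa^{|\gamma|/2}}{\gamma!}\,\partial^\gamma V^{[\kappa b]}(x)\,\wick{\phi_a(u)^\gamma}.
\ee
For $\Re\beta>0$ let $U_a$ be the propagator of $\partial_u\psi=-\beta(\frac12p^2+W_a(u,x))\psi$, and set
\[
F_a(\beta,b)=\E\Tr U_a(1,0).
\]
This is well defined by Lemma \ref{trace} and \eqref{accr} below. For real $\beta$ and $b$ the Feynman--Kac formula reads
\be\label{FKf}
F_a(\beta,b)=(2\pi\beta)^{-3/2}\int\dd x\ \E\exp\Big(-\beta\int_0^1W_a(u,x+\sqrt\beta B_u)\,\dd u\Big),
\ee
where $B$ is an independent Brownian bridge with its time average subtracted. By Jensen's inequality, every path $y$ with time average zero satisfies
\be\label{jensen}
\int_0^1\jb{x+y_u}^{2r}\dd u\geq\jb x^{2r}.
\ee

\begin{lemma}\label{cont}
The limit $Z(\beta;\Lambda)$ exists and equals $F_a(\beta,b_\Lambda)$, where $a(l)=\frac2\pi\arctan\frac{\Lambda\beta}{2\pi l}$ and $b_\Lambda=\sigma_a-\ln(1+\Lambda/\eta)$. With Euler's constant $\caC$,
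\be\label{b}
\lim_{\Lambda\to\infty}b_\Lambda=b(\beta):=\ln\frac{\eta\beta}{2\pi}+\caC .
\ee
\end{lemma}

\begin{proof}
Let $Y=-\ii\sum_j\omega_j^{-1}g_j(a_j^*-a_j)$. Conjugation by $\e{\ii p\cdot Y}$ turns $H_N$ into the Schr\"odinger operator $\frac12p^2+H_{{\rm f},N}+V_\Lambda(x+Y)$. By the Feynman--Kac formula, the ratio of traces is the right side of \eqref{FKf} with $W_a(u,x)$ replaced by $V_\Lambda(x+Y_u)$. Here $Y_u$ is the periodic Gaussian process with covariance
\[
\frac1\beta\sum_{l\in\mathbb Z}S_{l,N}\,\e{2\pi\ii lu},\qquad S_{l,N}=\sum_j\frac{2g_jg_j^T}{\omega_j(\omega_j^2+\nu_l^2)},\qquad\nu_l=\frac{2\pi l}\beta .
\]
The mode $l=0$ is absorbed by a shift of $x$. For $l\geq1$ it is shown in \cite[Section 5.3]{BC} that $\|S_{l,N}\|\leq Cl^{-2}$ uniformly in $N$, and that $S_{l,N}\to2\kappa\nu_l^{-1}\arctan(\Lambda/\nu_l)I_3$. So if we realize all processes with the same $\xi_l,\xi'_l$, they converge to $\sqrt\kappa\phi_a$ in every $L^q(\dd u\,\dd\mathbb P)$. Dominated convergence, using \eqref{jensen}, gives the first claim. The second is the identity $\frac2\pi\sum_ll^{-1}\arctan(s/l)=\ln s+\caC+o(1)$, see \cite[Section 5.4]{BC}.
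\end{proof}

\section{The partition function}\label{partition}

\subsection{A trace estimate}
Let $\caN_y=p^2+\jb{x+y}^{2r}$. These operators have the same eigenvalues $\lambda_1\leq\lambda_2\leq\dots$ for all $y\in\R^3$.

\begin{lemma}\label{trace}
Let $h(u)$, $0\leq u\leq1$, be a bounded measurable family of sesquilinear forms on the form domain of $\caN_0$. Suppose $\Re h(u)\geq c\caN_{y(u)}-C_1$ with $y$ bounded. Then the propagator of $\partial_u\psi=-h(u)\psi$ satisfies
\[
\|U(u,u')\|_1\leq\e{C_1(u-u')}\Tr\e{-c(u-u')\caN_0}\qquad(u>u').
\]
If $h$ depends holomorphically on parameters, and the hypotheses hold locally uniformly, then $\Tr U(1,0)$ is holomorphic.
\end{lemma}

\begin{proof}
By Lions' theorem \cite[Ch.~XVIII]{DL}, the equation has a unique variational solution for each initial vector. The solution is obtained by inverting an isomorphism that is affine in $h$, so it is holomorphic in the parameters.

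Let $G$ be the Gram determinant of $n$ solutions. While $G\neq0$, the quantity $-G'/2G$ is the trace of $\Re h(u)$ on their span, which is at least $\sum_{j\leq n}(c\lambda_j-C_1)$. Hence the product of the $n$ largest singular values of $U(u,u')$ is at most $\prod_{j\leq n}\e{-(u-u')(c\lambda_j-C_1)}$. Weak log-majorization implies weak majorization, which gives the bound. The holomorphy of the trace follows by Vitali's theorem.
\end{proof}

\subsection{Removing the ultraviolet cutoff}\label{sec uv}
Theorem \ref{lines} requires $\Im\beta$ of order $1/\kappa$. We therefore work in the region
\be\label{region}
0\leq\kappa\leq K,\qquad K^{-1}\leq\Re\beta\leq K,\qquad|\kappa b|\leq K,\qquad|\kappa\,\Im b\,\Im\beta|\leq K,
\ee
and in this subsection constants depend only on $V$ and $K$. For $z=\kappa(b-\sigma_a)$ we have $|\Re(\beta z^k)|\leq C(1+|z|)^k$. Since $|\Delta^kV|\leq C\jb x^{2r-2k}$, Young's inequality gives
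\be\label{accr}
\Re\beta W_a(u,x)\geq c\jb{x+\sqrt\kappa\phi_a(u)}^{2r}-C(1+\kappa\sigma_a)^r .
\ee

\begin{proposition}\label{uv}
There is a function $F$ such that, in the region \eqref{region} and for every cutoff $a$ of order $s$,
\[
|F_a(\beta,b)-F(\beta,b)|\leq Cs^{-c}B^C\exp\big(C(\kappa\ln B)^r\big),\qquad B=2+|\beta| .
\]
\end{proposition}

\begin{proof}
We combine Nelson's argument \cite{Ne} with an exponential change of the unknown, as in \cite{HL}. After doubling $K$ and summing a geometric series, it suffices to bound $|F_{a_{m+1}}-F_{a_m}|$ by the right side with $s=2^m$, for any cutoffs $a_j$ of order $2^j$. Abbreviate $W_{a_j}$ and $\phi_{a_j}$ to $W_{(j)}$ and $\phi_{(j)}$. By \eqref{W},
\[
D_j:=W_{(j+1)}-W_{(j)}=\sum_{1\leq|\gamma|\leq2r}v_\gamma(x)d_{j\gamma}(u),\qquad d_{j\gamma}=\wick{\phi_{(j+1)}^\gamma}-\wick{\phi_{(j)}^\gamma},
\]
where the $v_\gamma$ are polynomials of degree less than $2r$ with bounded coefficients.

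The covariances and the cross covariance of $\phi_{(j)}$ and $\phi_{(j+1)}$ have Fourier coefficients at most $1/l$. So they are bounded in each $L^q(0,1)$, $q<\infty$, by the Hausdorff--Young inequality. They are within $C2^{-j/2}$ of each other in $L^2(0,1)$, by Parseval's identity. Wick's formula then gives $\E|\int_0^vd_{j\gamma}|^2\leq C2^{-j/2}$ for $0\leq v\leq1$.

Let $\eps=1/(120r^2)$, and call $j$ \emph{good} if
\[
\sup\big(|\phi_{(j)}|+|\phi_{(j+1)}|\big)\leq2^{\eps j}\qquad\text{and}\qquad\max_\gamma\sup_v\Big|\int_0^vd_{j\gamma}\Big|\leq2^{-j/5}.
\]
The first condition implies $|d_{j\gamma}|\leq C2^{2r\eps j}$. So for large $j$ it is enough to check the second, with half the bound, at the points $v\in2^{-j}\mathbb Z$. A variable $X$ in a Wiener chaos of order at most $2r$ satisfies $\mathbb P(|X|>\lambda\|X\|_2)\leq C\exp(-c\lambda^{1/r})$ \cite[Theorem 6.7]{Ja}. Together with \eqref{sup}, this shows that $j$ is good except with probability $C\exp(-2^{cj})$.

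Let $J$ be the least integer $\geq C_2\ln B$ such that every $j\in[J,m]$ is good, where $C_2$ is a large constant. Then
\be\label{Jtail}
\mathbb P(J>j)\leq C\exp(-2^{cj})\qquad\text{for integers }j\geq C_2\ln B .
\ee
Suppose $J\leq m$, and let $|\zeta|\leq2^{\eps m}$. Write $W_{(m)}+\zeta D_m=W_{(J)}+\sum_{j=J}^m\zeta_jD_j$, so that $|\zeta_j|\leq2^{\eps j}$. Let $\chi_j(x)=\chi(2^{-j/(20r)}x)$, where $\chi\in C_c^\infty$ equals one on the unit ball. Then $\sum\zeta_jD_j=\partial_uM+\mathcal R$, with
\[
M=\sum_{j=J}^m\zeta_j\chi_j\int_0^uD_j,\qquad\mathcal R=\sum_{j=J}^m\zeta_j(1-\chi_j)D_j .
\]
Goodness and $\deg v_\gamma<2r$ give
\begin{align*}
|M|+|\nabla M|&\leq C\sum_{j\geq J}2^{\eps j+j/10-j/5}\leq C2^{-\eps J},\\
|\mathcal R|&\leq C\sum_{j\geq J}2^{(2r+1)\eps j-j/(20r)}\jb x^{2r}\leq C2^{-\eps J}\jb{x+\sqrt\kappa\phi_{(J)}}^{2r}.
\end{align*}
The substitution $\psi=\e{-\beta M}\tilde\psi$ changes the generator $\beta(\frac12p^2+W_{(m)}+\zeta D_m)$ into
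\[
\beta\big(\tfrac12(p+\ii\beta\nabla M)^2+W_{(J)}+\mathcal R\big).
\]
If $C_2$ is large, then $B^22^{-\eps J}$ is small. By \eqref{accr}, the real part of the new generator is then at least $c\caN_{\sqrt\kappa\phi_{(J)}(u)}-C(1+\kappa J)^r$, and $|\e{-\beta M}|\leq C$. So by Lemma \ref{trace} the trace of the original propagator is an entire function of $\zeta$, bounded by $C\exp(C(\kappa J)^r)$ for $|\zeta|\leq2^{\eps m}$. The Schwarz lemma yields
\[
|\Tr U_{a_{m+1}}(1,0)-\Tr U_{a_m}(1,0)|\leq C2^{\eps(J-m)}\exp(C(\kappa J)^r).
\]
If $J>m$, the same bound follows directly from \eqref{accr} and Lemma \ref{trace}. Now take the expectation and use \eqref{Jtail}.
\end{proof}

By Lemma \ref{trace} and Proposition \ref{uv}, $F$ is holomorphic in $(\beta,b)$. For real arguments it is continuous in $\kappa$, because $F_a$ is, by \eqref{FKf}. With Lemma \ref{cont} we obtain
\be\label{ZF}
Z(\beta)=F(\beta,b(\beta)),
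\ee
which proves Theorem \ref{limits}.

\subsection{Low temperatures}

\begin{lemma}\label{linear}
For fixed $V$ and $\kappa$, we have $Z(\beta)\leq\e{C\beta}$ for all $\beta\geq1$.
\end{lemma}

\begin{proof}
Use the sharp cutoffs of order $s_j=2^j\beta$. Let $P_j=V^{[\kappa(b(\beta)-\sigma_{s_j})]}$ and $f_j=\min(P_j,2^{j/4})$. Since $|b(\beta)-\sigma_{s_j}|\leq C(1+j)$, we have $P_j\geq c\jb x^{2r}-C(1+j)^r$. Hence $\jb x\leq C2^{j/(8r)}$ wherever $P_j\leq2^{j/4}$, and $f_j$ is Lipschitz with constant $L_j=C2^{j/4-j/(8r)}$.

The Gaussian vector $g=\sqrt\kappa(\phi_{s_{j+1}}-\phi_{s_j})(u)$ has bounded variance, and $\E P_{j+1}(x+g)=P_j(x)$. We claim that
\be\label{super}
\E f_{j+1}(x+g)\geq f_j(x)-2^{-j}\qquad\text{for all $x$ and all $j\geq j_0$},
\ee
with $j_0$ independent of $\beta$. If $P_{j+1}\leq2^{(j+1)/4}$ on the ball of radius $j$ about $x$, the left side is at least $P_j(x)-C2^{j/4}\e{-cj^2}$. Otherwise it is at least $2^{(j+1)/4}-(j+C)L_{j+1}\geq2^{j/4}$. This proves \eqref{super}.

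For a continuous path $X$ let $I_j=\beta\int_0^1f_j(X_u+\sqrt\kappa\phi_{s_j}(u))\,\dd u$. As a function of the $\xi_l,\xi_l'$ with $s_j<l\leq s_{j+1}$, the variable $I_{j+1}$ is Lipschitz with constant $C\beta L_{j+1}s_j^{-1/2}$. Gaussian concentration and \eqref{super} give $\E\e{-I_{j+1}}\leq\exp(C\beta2^{-j/2})\,\E\e{-I_j}$. Since $I_{j_0}\geq-C\beta$ and $P_j\geq f_j$, the expectation in \eqref{FKf} is at most $\e{C\beta}$, uniformly in $x$ and $j$.

Finally apply this to the six polynomials $V\pm x_i$. The path in \eqref{FKf} has time average $x$, so the bound for $V$ improves to $\exp(C\beta-\beta\max_i|x_i|)$. Integrate over $x$ and let $j\to\infty$.
\end{proof}

\section{The effective measure of states}\label{ems}

\subsection{Complete monotonicity}
The next lemma is the nonlinear version of Stahl's theorem. For holomorphic families of type (B), and the local analytic structure of their eigenvalues, see \cite[Ch.~VII]{Ka}.

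\begin{lemma}\label{bmv}
Let $\delta>0$, and let $Y(\beta)=Y(\bar\beta)^*$, $\beta\in\C\setminus(-\infty,-\delta]$, be a holomorphic family of type (B) with compact resolvent and $\Tr\e{-Y(0)}<\infty$. Suppose that for $\Im\beta>0$ all eigenvalues $\lambda$ of $Y(\beta)$ satisfy $\Im\lambda\geq0$. Then $\Tr\e{-Y(\beta)}$ is completely monotone on $(0,\infty)$.
\end{lemma}

\begin{proof}
On the real axis the eigenvalues are locally given by analytic functions. By hypothesis, their derivatives are nonnegative. Adding a constant and an arbitrarily small multiple of $\beta$ to $Y$, we may assume that $Y(\beta)\geq1$ for $\beta\geq0$, and that $\Im\lambda>0$ for $\Im\beta>0$.

\emph{Step 1: $\arg\lambda\leq\arg\beta$ whenever $\Im\beta>0$ and $\lambda\in\spec Y(\beta)$.} On the set $\Gamma$ of these pairs consider, for $\eps>0$,
\[
f=\arg\lambda-\arg\beta-\eps\ln|\lambda+\ii|-\eps\ln|\beta+\ii| .
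\]
This function tends to $-\infty$ at infinity. Along a convergent sequence with $\beta\to\beta_0\in\R$ we have $\limsup f\leq0$. Indeed, if $\beta_0<0$ then $\arg\beta\to\pi$, and if $\beta_0\geq0$ then $\lambda$ tends to a point of $[1,\infty)$.

So if $\sup f>0$, the supremum is attained on a nonempty compact subset of $\Gamma$. Choose a point $(\beta_0,\lambda_0)$ of this subset with the largest $\Im\beta_0$. Through it passes a Puiseux branch $\beta=\beta_0+v^n$, $\lambda=\lambda(v)$. On this branch $f$ is harmonic in $v$ with a maximum at $v=0$, hence constant. This contradicts the choice of the point. Thus $f\leq0$, and we let $\eps\to0$.

By reflection, it follows that for $\beta\in\Omega:=\C\setminus(-\infty,0]$ every eigenvalue has the form $\lambda=s+t\beta$ with $s,t\geq0$.

\emph{Step 2: a sum of roots.} Fix $a>0$ with $a\notin\spec Y(0)$. For $w\in\Omega$, call $\beta$ a \emph{root} if $Y(\beta)+w\beta-a$ is not invertible. Since $\beta=0$ is not a root, the roots are isolated. We count them as zeros of the determinant of this operator on the range of a local Riesz projection.

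By Step 1, a root in $\Omega$ has the form $\beta=(a-s)/(w+t)$ with $s,t\geq0$. Hence it lies in $S_w$ or in $-S_w$, where $S_w$ is the closed convex cone spanned by $1$ and $1/w$. These two cones meet only at $0$. The roots in $S_w$ satisfy $|\beta|\leq a/\operatorname{dist}(w,(-\infty,0])$, and they stay away from $0$, locally uniformly in $w$. So for $w$ near any given point of $\Omega$, one fixed contour in $\Omega$ encloses exactly the roots in $S_w$. By the argument principle, their sum $m_a(w)$ is holomorphic on $\Omega$.

Since $m_a(w)\in S_w$, we have $m_a\geq0$ on $(0,\infty)$ and $\Im m_a\leq0$ in the upper half plane. These properties characterize the Stieltjes functions, that is, the functions $c_0+\int_{[0,\infty)}(w+\omega)^{-1}\nu(\dd\omega)$ with $c_0\geq0$ and $\nu\geq0$. The Stieltjes functions form a convex cone that is closed under pointwise limits on $(0,\infty)$; see \cite[Ch.~2 and 7]{SSV}.

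\emph{Step 3.} For $w>0$ the roots in $S_w$ are real. Each eigenvalue of $Y(\beta)+w\beta$ that starts below $a$ at $\beta=0$ crosses $a$ exactly once, with positive derivative. Hence $m_a(w)=\int_0^\infty\Tr1_{\{Y(\beta)+w\beta<a\}}\,\dd\beta$, and
\[
\int_0^\infty\e{-a}m_a(w)\,\dd a=\int_0^\infty\e{-w\beta}\Tr\e{-Y(\beta)}\,\dd\beta .
\]
As $m_a(w)$ increases with $a$, the left side is a limit of Riemann sums. So it is a Stieltjes function, and it vanishes at $+\infty$. Uniqueness of the Laplace transform gives $\Tr\e{-Y(\beta)}=\int\e{-\beta\omega}\nu(\dd\omega)$.
\end{proof}

\subsection{Analytic continuation}\label{sec finite}
Here we prove Theorem \ref{finite}. In this subsection and the next, $s$ is a power of two and $\alpha_k=|k|^2/2$. We first need a stability bound for the Coulomb gas. Such bounds go back to \cite{Fr}; for martingale proofs see \cite{LRV}.

\begin{lemma}\label{gas}
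Let $\mathcal K=-\mathcal K$ be a finite subset of $\{|k|<1\}$.
\begin{itemize}
\item[(i)] Let $I_s=\sum_{k\in\mathcal K}\int_0^1f_k(u)\,\wick{\e{\ii k\cdot\phi_s(u)}}\,\dd u$ with $f_{-k}=\bar f_k$. Then, with an absolute constant $C$,
\[
\E\e{I_s}\leq\E\e{I_{2s}}\leq\E\e{I_s}\,\exp\Big(C\Big(\sum_k\|f_k\|_\infty s^{\alpha_k-1/2}\Big)^2\Big).
\]
\item[(ii)] For each $A>0$ there is $C_0$ such that, for all $s$ and all $\lambda\geq1$,
\[
\sum_{m\geq0}\ \sum_{k_1,\dots,k_m\in\mathcal K}\ \prod_iA\lambda^{1-\alpha_{k_i}}\int\limits_{0<u_1<\dots<u_m<1}\prod_{i<j}\e{-k_i\cdot k_j\,c_s(u_j-u_i)}\,\dd u\leq\e{C_0\lambda}.
\]
The series converges uniformly in $s$, and each integrand is uniformly integrable.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $(I_s)$ is a martingale, and $|\wick{\e{\ii k\cdot\phi_s}}|\leq Cs^{\alpha_k}$. As a function of the $\xi_l,\xi'_l$ with $s<l\leq2s$, the variable $I_{2s}$ is Lipschitz with constant $C\sum_k\|f_k\|_\infty s^{\alpha_k-1/2}$. Jensen's inequality and Gaussian concentration give (i).

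The series in (ii) equals $\E\e{I_s}$ for $f_k=A\lambda^{1-\alpha_k}$. For $s\leq2\lambda$ we have $|I_s|\leq C\lambda$. For dyadic $s\geq\lambda$ the exponents in (i) sum to at most $C\lambda$, because $\alpha_k<\frac12$. This proves the bound. Applied with $2A$, it gives the uniform convergence. Applied to a slight dilate of $\mathcal K$, it bounds each integrand in some $L^q$ with $q>1$.
\end{proof}

Since $c_s(u)\to-\ln(2\sin\pi u)$, we may let $s\to\infty$ term by term in any series dominated by that in (ii). For a closed path, $\sum_{i<j}k_i\cdot k_j=-\sum_i\alpha_{k_i}$. Hence \eqref{z} converges absolutely, and still does so if its $m$-th term is multiplied by $2^m$.

We now put the field on a circle. Let $\mathcal F$ be the Fock space of three-component modes $a_l$, $l\geq1$, and let
\[
H_\circ=\sum_ll\,a_l^*\cdot a_l,\qquad\caV_k^s=\e{\alpha_k\sigma_s}\exp\Big(\ii k\cdot\sum_{l\leq s}l^{-1/2}(a_l+a_l^*)\Big).
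\]
The difference $\caV_k^{2s}-\caV^s_k$ has norm at most $Cs^{\alpha_k}$. Its compression to the subspace where the modes $s<l\leq2s$ are empty is zero. The projection onto the complement of that subspace is at most $H_\circ/s$. Hence
\[
\|(1+H_\circ)^{-1/2}(\caV_k^{2s}-\caV_k^s)(1+H_\circ)^{-1/2}\|\leq Cs^{\alpha_k-1/2}.
\]
So for $|k|<1$ the $\caV_k^s$ converge in this norm to a form $\caV_k$, which has relative bound zero with respect to $H_\circ$. On $\C^Q\otimes\mathcal F$ define
\[
X(L)=H_\circ+\sum_{q,q'}h_{qq'}\,L^{1-\alpha_{q-q'}}\,|q\rangle\langle q'|\otimes\caV_{q-q'},\qquad L\in\C\setminus(-\infty,0].
\]
This is a holomorphic family of type (B) with compact resolvent, and $X(\bar L)=X(L)^*$. Each $X(L)$ is sectorial with arbitrarily small angle. It is the norm resolvent limit of the operators $X^s(L)$ built from the $\caV^s_k$.

\begin{proposition}\label{key}
Let $\gamma=\pi^{-1}\ln|Q|$. There is $C_0$ such that
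\[
\Im\,(2\pi\lambda+\gamma\ln L+C_0L)\geq0\qquad\text{for }\Im L>0,\ \lambda\in\spec X(L).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the monodromy.} Write $\caV_k^s(u)=\e{2\pi\ii uH_\circ}\caV^s_k\e{-2\pi\ii uH_\circ}$. Since $\e{2\pi\ii H_\circ}=1$, the $(q,q')$ block of $\e{2\pi\ii X^s(L)}$ is
\be\label{dyson}
\sum_m(2\pi\ii)^m\sum_{q_0=q,\dots,q_m=q'}\ \prod_ih_{q_{i-1}q_i}L^{1-\alpha_{k_i}}\int\limits_{0<u_1<\dots<u_m<1}\caV^s_{k_1}(u_1)\cdots\caV^s_{k_m}(u_m)\,\dd u .
\ee
Let $f,f'$ be coherent vectors involving finitely many modes. For large $s$, normal ordering gives
\[
\langle f,\caV^s_{k_1}(u_1)\cdots\caV^s_{k_m}(u_m)f'\rangle=\langle f,f'\rangle\prod_i\e{\ii k_i\cdot g(u_i)}\prod_{i<j}\exp\Big(-k_i\cdot k_j\sum_{l\leq s}\frac{\e{2\pi\ii l(u_j-u_i)}}l\Big),
\]
where $g$ is a trigonometric polynomial determined by $f,f'$. The partial sums of the $k_i$ lie in $Q-Q$. So by summation by parts, the first product is bounded independently of $m$. The modulus of the second product is the integrand in Lemma \ref{gas}(ii), and its limit is $\prod_{i<j}(1-\e{2\pi\ii(u_j-u_i)})^{k_i\cdot k_j}$.

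Thus \eqref{dyson} converges, as $s\to\infty$, to a sesquilinear form $\caM(L)$ on the span of the vectors $|q\rangle\otimes f$. Its matrix elements are continuous for $\Im L\geq0$ and holomorphic for $\Im L>0$. They are $O(\e{C_0|L|})$, with $C_0$ independent of the vectors. For $L>0$ we have $\caM(L)=\e{2\pi\ii X(L)}$, which is unitary.

\emph{Step 2: the negative axis.} Let $L=\e{\ii\pi}|L|$. For $0<u<1$ and real $\varrho$,
\[
(1-\e{2\pi\ii u})^\varrho=\e{\ii\varrho(2\pi u-\pi)}(1-\e{-2\pi\ii u})^\varrho .
\]
So in the limit $s\to\infty$ we may reverse the order of the field operators in \eqref{dyson}, at the cost of the factor
\[
\exp\Big(-\ii\pi\sum_{i<j}k_i\cdot k_j\Big)\exp\Big(2\pi\ii\sum_{i<j}(u_j-u_i)k_i\cdot k_j\Big).
\]
We have $L^{1-\alpha_k}=-|L|^{1-\alpha_k}\e{-\ii\pi\alpha_k}$ and $\sum_i\alpha_{k_i}+\sum_{i<j}k_i\cdot k_j=\alpha_{q-q'}$. Moreover, with $u_0=0$ and $u_{m+1}=1$,
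\[
\sum_{i<j}(u_j-u_i)k_i\cdot k_j=\sum_{i=0}^m(u_{i+1}-u_i)\,d(q_i),\qquad d(y)=(q-y)\cdot(y-q').
\]
Hence $\e{\ii\pi\alpha_{q-q'}}\caM(L)_{qq'}$ is the limit of the Dyson series for the $(q',q)$ block of $\e{-2\pi\ii\tilde X^s}$, where
\[
\tilde X^s=H_\circ-\sum_{y\in Q}d(y)|y\rangle\langle y|+\sum_{y,y'\in Q}h_{yy'}|L|^{1-\alpha_{y-y'}}\,|y'\rangle\langle y|\otimes\caV^s_{y-y'} .
\]
This operator is self-adjoint. Therefore each block of $\caM(L)$ is a contraction, and $\|\caM(L)\|\leq|Q|$.

\emph{Step 3.} The form $L^{\ii\gamma}\e{\ii C_0L}\caM(L)$ has norm at most one on $\R\setminus\{0\}$. Its matrix elements have exponential type, and they are bounded on the positive imaginary axis. The Phragm\'en--Lindel\"of theorem, applied in the two quadrants and then in the half plane, gives
\[
\|\caM(L)\|\leq\exp(\gamma\arg L+C_0\Im L).
\]
The identity $\caM(L)\e{-X(L)}=\e{(2\pi\ii-1)X(L)}$ holds for $L>0$. Both sides are weakly holomorphic for $\Im L>0$ and weakly continuous up to $(0,\infty)$, so it holds for $\Im L>0$ as well. Applied to an eigenvector, it shows that $\e{2\pi\ii\lambda}$ is an eigenvalue of $\caM(L)$. The claim follows.
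\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
For $R\geq1$ let $z_R(\beta)=\Tr\e{-X(R\beta)/R}/\Tr_{\mathcal F}\e{-H_\circ/R}$. By Proposition \ref{key}, Lemma \ref{bmv} applies to
\[
Y(\beta)=\frac1R\Big(X(L)+\frac{\gamma\ln L+C_0L}{2\pi}\Big),\qquad L=R(\beta+\delta),
\]
for each $\delta>0$. So $\beta^{-\gamma/(2\pi R)}\e{-C_0\beta/(2\pi)}z_R(\beta)$ is completely monotone on $(0,\infty)$. Complete monotonicity survives pointwise limits. By Bernstein's theorem, it remains to show that $z_R\to z$ as $R\to\infty$.

Replace $h$ by $\zeta h$, $\zeta\in\C$. The operators $\e{-X^s/2R}$ converge in norm, and the argument of Lemma \ref{trace} bounds their trace norms, both locally uniformly in $\zeta$. Hence each Taylor coefficient of $\Tr\e{-X^s/R}$ converges to that of $\Tr\e{-X/R}$. These coefficients are given by Wick's theorem with the thermal covariance
\[
\sum_{l\leq s}\frac{\e{-lu/R}+\e{-l(1-u)/R}}{l(1-\e{-l/R})}.
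\]
Both this function and $c_s(u)$ equal $-\ln\max(\min(u,1-u),1/s)$ up to an error bounded in $s$ and $u$. So the uniform integrability in Lemma \ref{gas} lets us take $s\to\infty$ in each coefficient. Expanding the geometric series, we find that $z_R$ is \eqref{z} with $\pi^{-1}\sin\pi u$ replaced by
\[
\vartheta_R(u)=R(1-\e{-u/R})\prod_{n\geq1}\frac{(1-\e{-(n+u)/R})(1-\e{-(n-u)/R})}{(1-\e{-n/R})^2}.
\]
Let $\psi(y)=\ln((1-\e{-y})/y)$. By Euler's product for the sine,
\[
\rho_R(u):=\ln\frac{\pi\vartheta_R(u)}{\sin\pi u}=\psi\Big(\frac uR\Big)+\sum_{n\geq1}\Big[\psi\Big(\frac{n+u}R\Big)+\psi\Big(\frac{n-u}R\Big)-2\psi\Big(\frac nR\Big)\Big].
\]
Since $|\psi''(y)|\leq C(1+y)^{-2}$, we get $\|\rho_R\|_{C^1[0,1]}\leq C/R$. Summation by parts gives $|\sum_{j>i}k_j\rho_R(u_j-u_i)|\leq C/R$. Hence the integrands of order $m$ in $z_R$ and in $z$ differ by a factor $\e{O(m/R)}$, and $z_R\to z$ by dominated convergence.
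\end{proof}

\subsection{From finitely many levels to the oscillator}\label{sec osc}
Here we prove Theorem \ref{positivity}. Call a function $f$ on $(0,\infty)$ \emph{exponentially convex} if all matrices $(f(\beta_i+\beta_j))$ are positive semidefinite. This property survives pointwise limits. A continuous function has it if and only if it is the Laplace transform of a positive measure on $\R$ \cite[Ch.~VI, Theorem 21]{Wi}. By Lemma \ref{linear}, such a measure for $Z$ has support bounded below. So it suffices to show that $Z$ is exponentially convex.

We may assume $\kappa>0$. Fix $\beta>0$ and $b=b(\beta)$. For small $\eps$ let
\[
V_\eps(x)=V(y(x)),\qquad y_i(x)=\eps^{-1}\sin\eps x_i .
\]
This is a trigonometric polynomial on the torus $(\R/2\pi\eps^{-1}\mathbb Z)^3$. Its frequencies have length at most $2r\eps$, and its coefficients have absolute sum at most $C\eps^{-2r}$. Define $F_s^\eps$ like $F_s(\beta,b)$, with $V_\eps$ on this torus in place of $V$ on $\R^3$.

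\emph{Step 1: $F_\infty^\eps=\lim_sF_s^\eps$ exists and is exponentially convex in $\beta$.} Expand $F^\eps_s$ in powers of the potential, in the basis of plane waves. This gives a sum over closed step paths $p(u)\in\eps\mathbb Z^3$. For given jumps, the sum of $\exp(-\frac\beta2\int_0^1|p(u)|^2\dd u)$ over the starting point is bounded independently of the jumps, by Jensen's inequality. So Lemma \ref{gas}(ii) shows that the expansion converges absolutely, and that we may let $s\to\infty$ term by term.

In the limit, keep only the paths with $|p(u)|\leq n$, and expand the kinetic factor as well. By \eqref{b}, the result is \eqref{z}, where $Q=\{\sqrt\kappa\,p:p\in\eps\mathbb Z^3,|p|\leq n\}$ and $h$ is the compression of $\frac12p^2+V_\eps^{[\kappa(\ln\eta+\caC)]}$. These data do not depend on $\beta$. Apply Theorem \ref{finite} and let $n\to\infty$.

\emph{Step 2.} Choose $s$ with $\eps^{-10r}\leq s<2\eps^{-10r}$. Lemma \ref{gas}(i), applied conditionally on the Brownian path, gives
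\[
1\leq F_\infty^\eps/F_s^\eps\leq\exp(C\eps^{-4r}s^{-1/2})\longrightarrow1\qquad(\eps\to0).
\]

\emph{Step 3: $F_s^\eps\to8Z(\beta)$ for this choice of $s$.} Let $z=\kappa(b-\sigma_s)=O(|\ln\eps|)$ and $Y_u=\sqrt\beta B_u+\sqrt\kappa\phi_s(u)$. Then
\[
F_s^\eps=(2\pi\beta)^{-3/2}\sum_{w\in2\pi\eps^{-1}\mathbb Z^3}\e{-|w|^2/2\beta}\int\dd x\ \E\exp\Big(-\beta\int_0^1V_\eps^{[z]}(x+uw+Y_u)\,\dd u\Big).
\]
On polynomials in $y$, the Laplacian in $x$ acts as $\Delta_y-\eps^2\sum_i(y_i\partial_{y_i})^2$. So $V_\eps^{[z]}$ is a polynomial in $y$ of degree $2r$, whose coefficients are within $\eps$ of those of $V^{[z]}$. With $\rho=\eps^{-1/(8r)}$ it follows that
\[
V_\eps^{[z]}\geq c|y|^{2r}-C|\ln\eps|^r,\qquad\sup_{|x|\leq3\rho}|V_\eps^{[z]}(x)-V^{[z]}(x)|\to0 .
\]
Discard the terms $w\neq0$, the event $\sup|Y|>\rho$, and all $x$ at distance more than $2\rho$ from the eight zeros of $y$. By \eqref{sup}, the error is at most $C\eps^{-3}\exp(C|\ln\eps|^r-c\rho^2/|\ln\eps|)\to0$. By \eqref{jensen}, the same restrictions on $Y$ and $x$ are harmless in \eqref{FKf}. The eight zeros contribute equally, since the law of $Y$ is invariant under coordinate reflections. Hence $F_s^\eps=8F_s(\beta,b)(1+o(1))+o(1)$, which tends to $8Z(\beta)$ by Proposition \ref{uv}.

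Thus $8Z=\lim_{\eps\to0}F^\eps_\infty$ is exponentially convex, and Theorem \ref{positivity} is proved.

\subsection{Analysis of the lines}\label{sec lines}
Theorem \ref{lines} rests on a weak coupling limit in the spirit of Davies \cite{Da}.

\begin{proposition}\label{vanhove}
Fix $\tau>0$ and let $t=\tau/\kappa$. Then, as $\kappa\to0$,
\[
Z(1+\ii t)-\sum_E\e{-(1+\ii t)E}\Tr\e{-\ii\tau\Sigma_E}\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Put $\beta=1+\ii t$, $b=b(\beta)$ and $\lambda=\beta/t=\ii+1/t$. Then \eqref{region} holds with a fixed $K$. We use the time variable $v=tu$, and the scales
\[
T=\kappa^{-3/10},\qquad T_0=\kappa^{n_0},\qquad\eps=(\kappa|\ln\kappa|)^{1/2}.
\]

\emph{Step 1: splitting the field.} Let $\chi\in C_c^\infty(-1,1)$ be even, with $\chi(0)=1$ and $\hat\chi(w)=\int\e{-\ii wv}\chi(v)\dd v\geq0$. Put $A(w)=\frac1\pi\int_w^\infty\hat\chi$, so that $A(0)=1$. Then $a(l)=A(2\pi lT_0/t)$ is a cutoff of order $t/T_0$. For a large fixed $n_0$, Proposition \ref{uv} gives $Z(\beta)-F_a(\beta,b)\to0$. Let
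\[
G(v)=\int_{T_0}^T\chi(v/w)\frac{\dd w}w,\qquad\text{so that}\qquad\hat G(w)=\frac\pi{|w|}\big(A(|w|T_0)-A(|w|T)\big)\geq0 .
\]
Adding an independent Gaussian constant of variance $\hat G(0)/t$ to $\phi_a$ does not change the trace. By Poisson summation, $\sqrt\kappa\phi_a(v/t)$ then has the law of $\sqrt\kappa\,\theta(v)+y(v)$, with independent stationary $t$-periodic Gaussian processes $\theta$ and $y$. The covariance of $\theta$ is $G$, which vanishes at cyclic distance $T$ or more. The process $y$ is $\sqrt\kappa\phi_{a'}(v/t)$ with $a'(l)=A(2\pi lT/t)$. It is smooth, and $\dot y$ and $\ddot y$ have standard deviations $O(\sqrt\kappa/T)$ and $O(\sqrt\kappa/T^2)$.

Let $\chi_*=\int_0^1(\chi(w)-1)\frac{\dd w}w$. In the identity $c_a(v/t)+\hat G(0)/t=G(v)+c_{a'}(v/t)$, let first $T_0\to0$ and then $v\to0$. This gives $\sigma_{a'}=\ln\frac t{2\pi T}-\chi_*+O(T/t)$. Therefore
\be\label{vs}
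\varsigma:=b-\sigma_a+G(0)=\ln(\ii\eta T)+\caC+\chi_*+o(1).
\ee

Substitute $\psi(v,x)=\e{-\ii\dot y\cdot(x+y)}\Psi(v,x+y)$. This is a periodic unitary transformation, so it preserves the trace of the propagator over one period. The equation becomes
\be\label{eq}
\partial_v\Psi=-\big(\lambda\Hp+\lambda W(v)+R(v)\big)\Psi,
\ee
\[
W(v)=V^{[\kappa(b-\sigma_a)]}(x+\sqrt\kappa\,\theta(v))-V(x),\qquad R=-t^{-1}\dot y\cdot p+(\tfrac\lambda2-\ii)|\dot y|^2-\ii\,\ddot y\cdot x .
\]
Let $U$ be its propagator. By \eqref{accr} and Lemma \ref{trace}, $\|U(v,v')\|\leq C$ for $0\leq v-v'\leq t$, and $\|U(v,v-t/2)\|_1\leq C$, with deterministic constants.

\emph{Step 2: high levels.} Let $\Xi=(1+\sup|\dot y|+\sqrt\kappa\sup|\theta|)^r$. The Gaussian maximal inequality gives $\E\,\Xi\leq C$. By \eqref{accr}, the real part of the generator in \eqref{eq} is at least $t^{-1}(c\,\Xi^{-2}\caN_0-C)$. Hence
\be\label{energy}
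\frac1t\int_0^t\|\caN_0^{1/2}U(v,0)f\|^2\,\dd v\leq C\,\Xi^2\|f\|^2 .
\ee
Let $\Pi=\sum_{E>E_*}P_E$. By stationarity, for $0\leq v\leq t/2$,
\[
\E\Tr\Pi U(t,0)=\E\Tr\big[\Pi\,U(v,0)\,U(0,-t/2)\,U(-t/2,v-t)\big].
\]
Insert the singular value expansion of $U(0,-t/2)$, average over $v$, and use \eqref{energy}. This gives $|\E\Tr\Pi U(t,0)|\leq C\|\Pi\caN_0^{-1/2}\|$, which tends to zero as $E_*\to\infty$, uniformly in $\kappa$. Also $|\Tr\e{-\ii\tau\Sigma_E}|\leq N_E$. So it suffices to prove, for each $E$ and each $f=P_Ef$, that
\be\label{goal}
\e{\beta E}P_E\,\E\,U(t,0)f\longrightarrow\e{-\ii\tau\Sigma_E}f .
\ee

\emph{Step 3: a closed equation for the mean.} Let $\Psi(v)=U(v,0)f$, $\bar\Psi=\E\Psi$ and $S_w=\e{-w\lambda\Hp}$. We use the norms $\|(\Hp+\ii)^{-n}\cdot\|$. A polynomial in $x$ and $p$ is bounded from each of them to a weaker one, because the powers of $\Hp$ define the topology of Schwartz space. The operators $S_w$, $0\leq w\leq t$, are uniformly bounded in each of them.

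We say that a random vector is $O(\delta)$ if, for some fixed $n$, its norm is at most $C_q\delta$ in every $L^q(\mathbb P)$, uniformly in the time arguments. A random polynomial in $x,p$ is $O(\delta)$ if its coefficients are. Then $\Psi=O(1)$, $R=O(\kappa^{11/10})$, and
\[
W=\sqrt\kappa\,\theta\cdot\nabla V+O(\eps^2)=O(\eps),\qquad\E W=V^{[\kappa\varsigma]}-V=\tfrac12\kappa\varsigma\Delta V+O(\eps^4).
\]
By Duhamel's formula,
\[
\Psi(v)=S_T\Psi(v-T)-\lambda\int_0^TS_wW(v-w)\Psi(v-w)\,\dd w+O(\kappa^{11/10}T).
\]
For $3T\leq v\leq t-T$, insert this three times into $\E[W(v)\Psi(v)]$. The term with four factors $W$ is $O(\eps^4T^3)=o(\kappa)$, and the terms containing $R$ are $o(\kappa)$. In each remaining term, $\Psi$ is evaluated at least a time $T$ before every factor $W$, so the expectation factorizes. The term with three factors $W$ is then $O(\eps^4T^2)$, because odd moments of $\theta$ vanish. We obtain
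\begin{multline*}
\partial_v\bar\Psi(v)+\lambda\Hp\bar\Psi(v)=-\tfrac12\kappa\lambda\varsigma\,\Delta V\,S_T\bar\Psi(v-T)\\
+\kappa\lambda^2\int_0^TG(w)\,\nabla V\cdot S_w\nabla V\,S_T\bar\Psi(v-w-T)\,\dd w+o(\kappa).
\end{multline*}
Since $\int|G|\leq CT$, the right side is $O(\kappa T)$. So for $v\geq5T$ we may replace $\bar\Psi(v-w-T)$ by $S_{T-w}\bar\Psi(v-2T)$, with a total error $O(\kappa^2T^3)=o(\kappa)$. Put $g(v)=\e{\lambda Ev}\bar\Psi(v)$, which is bounded. For $5T\leq v\leq t-T$,
\be\label{closed}
\partial_vg(v)+\lambda(\Hp-E)g(v)=-\kappa\,\mathcal A\,g(v-2T)+o(\kappa),
\ee
\[
\mathcal A=\e{2\lambda ET}\Big(\tfrac12\lambda\varsigma\,\Delta V\,S_{2T}-\lambda^2\int_0^TG(w)\,\nabla V\cdot S_w\nabla V\,S_{2T-w}\,\dd w\Big)=O(T).
\]

\emph{Step 4: averaging.} Apply $P_E$ to \eqref{closed} and integrate over $v$. On the end intervals $[0,5T]$ and $[t-T,t]$, the vector $P_Eg$ changes only by $O(\eps T)=o(1)$, by \eqref{eq}. On $[3T,t-T]$ the left side of \eqref{closed} is $O(\kappa T)$. Since $(\Hp-E)^{-1}(1-P_E)$ is bounded, the integral of $(1-P_E)g$ over any subinterval of $[3T,t-T]$ is $O(1+t\kappa T)=O(T)$. Its contribution is therefore $O(\kappa T^2)=o(1)$. Hence, uniformly in $v\in[5T,t]$,
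\be\label{volterra}
P_Eg(v)=f-\kappa\int_{5T}^vP_E\mathcal AP_E\,g(v'-2T)\,\dd v'+o(1).
\ee

It remains to compute $P_E\mathcal AP_E$. Write $\delta=E'-E$ and $D_{E'}=\sum_iP_Ep_iP_{E'}p_iP_E$. From $\nabla V=\ii[p,\Hp]$ we get
\[
P_E\nabla V\cdot P_{E'}\nabla VP_E=\delta^2D_{E'},\qquad\tfrac12P_E\Delta VP_E=\sum_{E'}\delta D_{E'}.
\]
Here $\|D_{E'}\|$ decays faster than any power of $E'$. Thus
\[
P_E\mathcal AP_E=\sum_{E'\neq E}\lambda\delta\,D_{E'}\Big(\varsigma-\lambda\delta\int_0^TG(w)\e{-\lambda\delta w}\dd w\Big).
\]
Replacing $\lambda$ by $\ii$ costs $O(T^2/t)=o(1)$. An integration by parts gives
\begin{align*}
\ii\delta\int_0^TG(w)\e{-\ii\delta w}\dd w&=\int_0^1\chi(w)\frac{1-\e{-\ii\delta Tw}}w\,\dd w+O(|\delta|T_0)\\
&=\ln(\ii\delta T)+\caC+\chi_*+O\big(|\delta T|^{-1}+|\delta|T_0\big).
\end{align*}
Since $\ln(\ii\eta T)-\ln(\ii\delta T)=\ln(\eta/|\delta|)+\ii\pi1_{\{\delta<0\}}$, \eqref{vs} shows that $P_E\mathcal AP_E\to\ii\Sigma_E$. The delay $2T$ in \eqref{volterra} now contributes $o(1)$, and Gronwall's lemma gives \eqref{goal}.
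\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
By Theorem \ref{limits}, $Z(\beta)\to\Tr\e{-\beta\Hp}$ for each $\beta>0$. Hence $\mu_\kappa\to\mu_0$ vaguely.

Let $\nu_\kappa$ be the image of $\e{E-\omega}\mu_\kappa(\dd\omega)$ under $\omega\mapsto(\omega-E)/\kappa$. By Theorem \ref{positivity}, these measures are positive, with bounded total mass. By Proposition \ref{vanhove}, their Fourier transforms at $\tau>0$ equal
\[
\sum_{E'}\e{-(1+\ii\tau/\kappa)(E'-E)}\Tr\e{-\ii\tau\Sigma_{E'}}
\]
up to a bounded error that tends to zero pointwise. For $\tau<0$ take complex conjugates. After integration against an $L^1$ function of $\tau$, the terms $E'\neq E$ tend to zero by the Riemann--Lebesgue lemma. So $\nu_\kappa\to\sum_j\ell_{\zeta_j}$ on Schwartz functions, and therefore vaguely. Finally, $\e{E-\omega}\to1$ uniformly on the support of $f((\omega-E)/\kappa)$.
\end{proof}

\section{Appendix}

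Here we prove Proposition \ref{negative}. For $V=\frac12\eta^2x^2$ the integral \eqref{FKf} is Gaussian. As in \cite[Theorem 3.2]{BC}, it gives, with a constant $C_3$,
\[
Z(\beta;\Lambda)=\e{C_3\beta}\Big(\beta\eta\prod_{l\geq1}\frac{D(\nu_l^2)}{\nu_l^2}\Big)^{-3},\qquad D(s)=s+\eta^2+2\kappa\eta^2\int_0^\Lambda\frac{s\,\dd\omega}{s+\omega^2}.
\]
The function $D$ maps the upper half plane to itself and is positive on $[0,\infty)$. Let $\xi(w)=\pi^{-1}\arg D(-w^2+\ii0)$. For $w>\Lambda$ this function has a single jump, from $0$ to $1$. For $0<w<\Lambda$,
\[
\cot\pi\xi(w)=\frac{\eta^2-w^2}{\pi\kappa\eta^2w}+\frac1\pi\ln\frac{\Lambda+w}{\Lambda-w}.
\]
So $\xi(0)=0$, and $\xi'$ is integrable on $[0,\Lambda)$ and bounded on its compact subsets. As $w\uparrow\Lambda$, we have $\xi'(w)\sim-(\Lambda-w)^{-1}\ln^{-2}(\Lambda-w)\to-\infty$.

The Herglotz representation of $\ln D$ gives $\ln(D(s)/\eta^2)=\int\ln(1+s/w^2)\,\dd\xi(w)$. Letting $s\to\infty$ shows that $\int\ln w\,\dd\xi=\ln\eta$. The product formula for $\sinh$ then yields, for some $E_0\in\R$,
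\[
Z(\beta;\Lambda)=\e{-\beta E_0}\exp\Big(3\sum_{n\geq1}\frac1n\int\e{-n\beta w}\dd\xi(w)\Big).
\]
The exponent is the Laplace transform of a signed measure on $(0,\infty)$. On $(0,\Lambda)$ this measure has the density $g(w)=3\sum_nn^{-2}\xi'(w/n)=3\xi'(w)+O(1)$.

So $\e{\beta E_0}Z(\beta;\Lambda)$ is the Laplace transform of a signed measure with density $\sum_{n\geq1}g^{*n}/n!$ on $(0,\Lambda)$. On that interval $|g*g|\leq2\|g\|_{L^1(0,\Lambda)}\sup_{(0,\Lambda/2]}|g|$, so the terms $n\geq2$ have a bounded sum. The density therefore tends to $-\infty$ as $w\uparrow\Lambda$. Uniqueness of the Laplace transform completes the proof.\hfill$\Box$

\end{document}
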